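\documentclass[12pt]{article}
\usepackage{fullpage,amssymb,amsmath}
\title{{\bf Galois conjugation and vertex tensor categories:
Hodge filtrations, unitarity and conjugate algebras with
inequivalent categories}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{rema}{Remark}[section]
\newtheorem{propo}[rema]{Proposition}
\newtheorem{theo}[rema]{Theorem}
\newtheorem{defi}[rema]{Definition}
\newtheorem{lemma}[rema]{Lemma}
\newtheorem{corol}[rema]{Corollary}
\newtheorem{assum}[rema]{Assumption}
\newtheorem{nota}[rema]{Notation}
\newcommand{\pf}{{\it Proof}\hspace{2ex}}
\newcommand{\epfv}{\hspace{1em}$\square$\vspace{1em}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cat}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\res}{\mathrm{Res}}
\newcommand{\gr}{\mathrm{gr}}
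\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
An automorphism $\sigma$ of the field $\C$ takes a strongly rational
vertex operator algebra $V$ to another one, $V^{\sigma}$. We compare
their braided tensor categories. We prove that the Hodge numbers of the
braid group representations are the same for $V$ and $V^{\sigma}$, and
that unitarizability of these representations is equivalent to an
algebraic condition on $V$. We also exhibit algebras with arbitrarily
many conjugates whose categories are pairwise inequivalent, even up to
Galois conjugation.
\end{abstract}

\tableofcontents
\vspace{2em}

The tensor category theory of Huang, Lepowsky and Zhang has an algebraic
part and an analytic part. The $P(z)$-tensor product is constructed in
\cite{HLZ4} from the compatibility condition, which is algebraic. The
associativity and braiding isomorphisms come from convergence and
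analytic continuation \cite{HLZ7}, \cite{HLZ8}. In this paper we ask
which properties of the resulting category are algebraic properties of
$V$. We test this by applying an arbitrary automorphism $\sigma$ of $\C$
to the structure constants of $V$.

Unitarity appears to be as far from algebraic as possible, and applying
$\sigma$ to the structure constants of a unitary \emph{category} usually
destroys it. We shall see that applying $\sigma$ to the \emph{algebra}
behaves differently. It preserves the Hodge numbers, and hence the
signatures, of all the pure braid group representations (Theorem
\ref{hodge}). These representations are unitarizable precisely when
certain vector bundles defined by the Jacobi identity are semistable
(Theorem \ref{semistable}). The category itself, however, is not
preserved (Theorem \ref{serre}). Section 1 contains the definitions and
statements, and Section 2 the proofs.

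The existence of Hodge structures on the local systems of a modular
category is due to Godfard \cite{G1}, \cite{G2}. The algebraic
characterization of a Hodge filtration that we use is Simpson's
\cite{S2}, in an equivariant form. Theorem \ref{serre} is an analogue of
Serre's conjugate varieties that are not homeomorphic \cite{Se}. Its
mechanism is Johnson-Freyd's theorem \cite{JF} that conjugation by
$\sigma$ acts on orbifold anomalies through $\sigma^{2}$, applied to the
categories of Mignard and Schauenburg \cite{MS}. What we add to these two
results is an explicit family and the inequivalence up to Galois
conjugation.

These results fall short of the main open problems in the subject. We do
not prove that rationality implies $C_2$-cofiniteness without finite
strong generation (see \cite{DGRZ} for the strongly finitely generated
case). Nor do we prove that positivity of conformal weights implies
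unitarity (cf.\ \cite{CC}, Conjecture 14.1), or that $V^{\sigma}$ is a
unitary vertex operator algebra whenever $V$ is. Our statements on
unitarity concern the braid group representations.

\section{Conjugate vertex operator algebras; the main theorems}

\begin{assum}\label{assum}
Throughout, $V$ is a strongly rational vertex operator algebra, that is,
$V$ is simple, self-contragredient, of CFT type, rational and
$C_2$-cofinite. We fix $\sigma\in\Aut(\C)$.
\end{assum}

We write $\cat(V)$ for the category of $V$-modules, which is a modular
tensor category \cite{H2}. The central charge and all conformal weights
are rational \cite{DLM}.

\subsection{Conjugates of modules and of tensor products}

For a complex vector space $U$, let $U^{\sigma}=\C\otimes_{\sigma}U$ and
$u^{\sigma}=1\otimes u$, so that $(cu)^{\sigma}=\sigma(c)u^{\sigma}$.

\begin{defi}{\rm
The {\it conjugate} of $V$ by $\sigma$ is $V^{\sigma}$, with vacuum
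$\mathbf{1}^{\sigma}$, conformal vector $\omega^{\sigma}$ and products
$(u^{\sigma})_{n}v^{\sigma}=(u_{n}v)^{\sigma}$. The conjugate $W^{\sigma}$
of a $V$-module $W$ is defined by the same formula.}
\end{defi}

The axioms have rational coefficients. Thus $V^{\sigma}$ is strongly
rational, and $W\mapsto W^{\sigma}$ is a bijection on isomorphism classes
of irreducible modules. Since the weights are rational, $W$ and
$W^{\sigma}$ have the same graded dimension.

\begin{propo}\label{bifunctor}
For $V$-modules $W_1,W_2$ and $z\in\C^{\times}$,
\[
(W_1\boxtimes_{P(z)}W_2)^{\sigma}\cong
W_1^{\sigma}\boxtimes_{P(\sigma(z))}W_2^{\sigma}.
\]
In particular, $V$ and $V^{\sigma}$ have the same fusion rules and the
same twists. If every irreducible module other than $V$ has positive
lowest weight, they also have the same $S$-matrix.
\end{propo}
\pf For $\lambda\in(W_1\otimes W_2)^{*}$, set
\[
\lambda^{\sigma}(w_1^{\sigma}\otimes w_2^{\sigma})
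=\sigma(\lambda(w_1\otimes w_2)).
\]
The formulas in \cite{HLZ4} defining the action $\tau_{P(z)}$ have
coefficients in $\Q[z,z^{-1}]$. So the bijection
$\lambda\mapsto\lambda^{\sigma}$ carries this action to
$\tau_{P(\sigma(z))}$, and it preserves the compatibility condition and
the local grading restriction condition. These two conditions
characterize the contragredient of the tensor product \cite{HLZ4}, which
proves the isomorphism.

The twist is $e^{2\pi iL(0)}$, and the weights are unchanged. Under the
positivity assumption the categorical dimensions are the
Frobenius--Perron dimensions \cite{DJX}. The $S$-matrix is then determined
by the fusion rules and twists through the balancing equation. \epfv

\subsection{The connection defined by the Jacobi identity}

Fix $n\ge3$ and a tuple $\mathbf{W}=(W_0;W_1,\dots,W_n)$ of irreducible
modules. The pure braid group $P_n$ acts on
\[
\rho(\mathbf{W})=\mathrm{Hom}_V(W_1\boxtimes\cdots\boxtimes W_n,W_0).
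\]
Put $z_n=0$, and let $X$ be the affine variety over $\Q$ with coordinate
ring
\[
R=\Q[z_1,\dots,z_{n-1}]\,[(z_i-z_j)^{-1}\mid 1\le i<j\le n].
\]
Then $\pi_1(X(\C))=P_n$. For $v\in V$ and
$f\in R[t][(t-z_i)^{-1}\mid 1\le i\le n]$, define an operator on
\[
T=R\otimes_{\Q}(W_0'\otimes W_1\otimes\cdots\otimes W_n)
\]
by
\begin{equation}\label{ward}
v[f]=\sum_{i=1}^{n}\res_{x}\,f(z_i+x)Y_i(v,x)-\res_{t}\,f(t)Y_0^{o}(v,t).
\end{equation}
Here $Y_i$ acts on $W_i$, and $Y_0^{o}$ is the opposite vertex operator on
$W_0'$. In the last term $f$ is expanded at $t=\infty$. Let
\[
\M(\mathbf{W})=T\Big/\sum_{v,f}v[f]T,
\qquad
\nabla_{\partial/\partial z_i}=\frac{\partial}{\partial z_i}+L(-1)_i
\quad(1\le i\le n-1).
\]
This is the sheaf of coinvariants with its usual flat connection. We
shall use two known theorems.

\begin{theo}[\cite{H1}, \cite{HLZ8}, \cite{NT}, \cite{DGT}, \cite{DW}]
\label{known1}
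The sheaf $\M(\mathbf{W})$ is a vector bundle of finite rank on $X_{\C}$,
and $\nabla$ has regular singularities. The local system of horizontal
sections of the dual bundle has monodromy representation
$\rho(\mathbf{W})$.
\end{theo}

\begin{theo}[Godfard \cite{G1}, \cite{G2}]\label{known2}
The pure braid group representations of a modular fusion category are
semisimple, and the corresponding local systems underlie polarizable
complex variations of Hodge structure.
\end{theo}

By \cite{D}, each irreducible constituent $L$ of $\rho(\mathbf{W})$ then
underlies such a variation, unique up to a shift of the indexing. We
denote its Hodge numbers by $h^{r}(L)$, $r\in\Z$. The invariant Hermitian
form on $L$ is unique up to a real scalar, and up to order its signature
is
\begin{equation}\label{signature}
\Big(\sum_{r\ {\rm even}}h^{r}(L),\ \sum_{r\ {\rm odd}}h^{r}(L)\Big).
\end{equation}

Since $X$ is defined over $\Q$, an algebraic connection $\NN$ on $X_{\C}$
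has a conjugate $\NN^{\sigma}=\C\otimes_{\sigma}\NN$, again on $X_{\C}$.
Conjugation preserves rank, direct sums, irreducibility and regularity.
The expansions in (\ref{ward}) have coefficients in $R$, so that
\begin{equation}\label{conj}
\M(\mathbf{W}^{\sigma})\cong\M(\mathbf{W})^{\sigma}
\end{equation}
as connections, the left-hand side being formed with $V^{\sigma}$.

\begin{nota}{\rm
By Theorem \ref{known1} and the Riemann--Hilbert correspondence, an
irreducible constituent $L$ of $\rho(\mathbf{W})$ corresponds to an
irreducible summand $\NN$ of $\M(\mathbf{W})$. We write $L^{[\sigma]}$
for the constituent of $\rho(\mathbf{W}^{\sigma})$ corresponding to
$\NN^{\sigma}$ under (\ref{conj}).}
\end{nota}

The map $L\mapsto L^{[\sigma]}$ is a bijection preserving dimensions and
multiplicities. It is not obtained by applying $\sigma$ to the monodromy
matrices; for example, it leaves the twists unchanged.

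We also need a projective curve. We have
$X\cong\mathbb{G}_m\times M_{0,n+1}$, the first coordinate being $z_1$.
Set $\overline{X}=\mathbb{P}^1\times\overline{M}_{0,n+1}$. By the theorems
of Bertini and Lefschetz, a general complete intersection curve
$\overline{C}\subset\overline{X}$ has the following properties. It is
smooth and connected, it meets the boundary transversally at smooth
points, and $\pi_1(C)\to\pi_1(X)$ is surjective, where
$C=\overline{C}\cap X$. Rational points are dense in the parameter space,
so we may take $\overline{C}$ to be defined over $\Q$.

Let $N$ be a common denominator of the conformal weights. Choose
$g\in\Q(\overline{C})$ with a simple zero at each point of
$\overline{C}\setminus C$. Let $D$ be the smooth projective curve over
$\Q$ with function field $\Q(\overline{C})(g^{1/N})$. Over $\C$ it is a
connected cyclic cover of $\overline{C}$, whose deck group we denote by
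$\Gamma$.

\begin{propo}\label{extension}
Let $\NN$ be a summand of the connection $\M(\mathbf{W})$. Its pullback
extends uniquely to a vector bundle $E(\NN)$ on $D_{\C}$ with a connection
without poles. This extension is $\Gamma$-equivariant and has degree $0$,
and
\begin{equation}\label{conjE}
E(\NN^{\sigma})\cong E(\NN)^{\sigma}.
\end{equation}
If $\NN$ is irreducible, then $E(\NN)$ has no proper nonzero
$\Gamma$-invariant flat subbundle.
\end{propo}
\pf A small loop around a boundary divisor of $\overline{X}$ is conjugate
to a power of the central full twist, possibly multiplied by the full
twist on a set $S$ of strands. The central full twist acts on
$\rho(\mathbf{W})$ by the scalar $\theta_0/\prod_{i\ge1}\theta_i$ or its
inverse, where $\theta_i$ is the twist of $W_i$. Since $\cat(V)$ is
semisimple, the full twist on $S$ is diagonalizable. Its eigenvalues are
of the form $(\theta/\prod_{i\in S}\theta_i)^{\pm1}$, with $\theta$ the
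twist of an irreducible module. Thus the $N$-th power of each local
monodromy is the identity.

The cover has ramification index $N$ above each boundary point, so the
pullback has trivial monodromy there. Being regular, it has a unique
extension without poles. Uniqueness gives the equivariance and
(\ref{conjE}), and a bundle with a connection without poles has degree
$0$.

A $\Gamma$-invariant flat subbundle descends to a local subsystem of $\NN$
on the complement of the branch points in $C$. The fundamental group of
this open curve maps onto $\pi_1(X)$. This proves the last assertion.
\epfv

\subsection{What conjugation preserves, and what it does not}

The following three theorems will be proved in Section 2.

\begin{theo}\label{hodge}
For each irreducible constituent $L$ of $\rho(\mathbf{W})$ there is
$k\in\Z$ such that
\[
h^{r}(L)=h^{r+k}(L^{[\sigma]})\quad\mbox{for all }r\in\Z.
\]
In particular, the invariant Hermitian forms on $L$ and $L^{[\sigma]}$
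have the same signature, up to order.
\end{theo}

\begin{theo}\label{semistable}
The following conditions are equivalent:

(a) The representation $\rho(\mathbf{W})$ is unitarizable.

(b) The vector bundle $E(\M(\mathbf{W}))$ is semistable.

(c) The representation $\rho(\mathbf{W}^{\sigma})$ is unitarizable.
\end{theo}

Condition (b) involves neither analytic continuation nor complex
conjugation.

\begin{corol}
If $V$ is a unitary vertex operator algebra, then for every $\sigma$ all
the pure braid group representations of $\cat(V^{\sigma})$ are
unitarizable.
\end{corol}
\pf By \cite{OA}, $\cat(V)$ is a unitary braided tensor category, so (a)
holds for every $\mathbf{W}$. For $n\le2$ the group acts by roots of
unity. \ep\begin{theo}\label{serre}
For each prime $p\ge5$ there is a unitary strongly rational vertex
operator algebra $V$ with the following property. If
$\sigma,\tau\in\Aut(\C)$ and
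\[
\cat(V^{\sigma})\simeq\C\otimes_{\tau}\cat(V)
\]
as braided tensor categories, then $\sigma$ fixes $\cos(2\pi/p)$.
Moreover, $V$ has $(p-1)/2$ conjugates, all unitary, such that the
category of no one of them is equivalent to a Galois conjugate of the
category of another.
\end{theo}

\begin{rema}{\rm
By Proposition \ref{bifunctor} and Theorem \ref{hodge}, these $(p-1)/2$
algebras have the same characters, fusion rules, modular data and Hodge
numbers. They are even isomorphic as vertex rings over $\Z$. Thus the
vertex ring underlying $V$ determines the tensor product bifunctors, in
the sense of Proposition \ref{bifunctor}, but does not determine the
braided tensor category, even up to Galois conjugation. Also, any subfield
of $\C$ over which $V$ has a form must contain $\cos(2\pi/p)$.}
\end{rema}

\section{Proofs of the theorems}

\subsection{Proofs of Theorems \ref{hodge} and \ref{semistable}}

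We first characterize the Hodge filtration algebraically. Let $(E,\nabla)$
be a $\Gamma$-equivariant vector bundle with connection on $D_{\C}$.
Consider a finite decreasing filtration $F$ of $E$ by $\Gamma$-invariant
subbundles such that
\[
\nabla F^{r}\subset F^{r-1}\otimes\Omega^1_D .
\]
Then $\nabla$ induces an $\mathcal{O}_D$-linear map
\[
\vartheta:\gr_F^{r}E\to\gr_F^{r-1}E\otimes\Omega^1_D .
\]

\begin{defi}{\rm
Such a filtration is {\it stable} if every subsheaf of $\gr_FE$ that is
invariant under $\Gamma$ and $\vartheta$, and has rank strictly between
$0$ and $\mathrm{rank}\,E$, has negative degree.}
\end{defi}

The following lemma is the equivariant form of a uniqueness result in
\cite{S2}.

\begin{lemma}\label{unique}
Any two stable filtrations $F$ and $F'$ of $(E,\nabla)$ differ by a shift
of the indexing.
\end{lemma}
\pf Let $k$ be the largest integer such that $F^{r}\subset F'^{\,r+k}$ for
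all $r$. The identity map of $E$ induces a map
\[
\varphi:\gr_FE\to\gr_{F'}E
\]
of degree $k$, commuting with $\Gamma$ and $\vartheta$. It is nonzero by
the maximality of $k$.

Both graded bundles have degree $0$. If $\varphi$ had a nonzero kernel,
the kernel would have negative degree by the stability of $F$. The image
would then have positive degree and rank less than $\mathrm{rank}\,E$,
contradicting the stability of $F'$. So $\varphi$ is injective.

Since the total ranks agree, $\gr_F^{r}E$ and $\gr_{F'}^{r+k}E$ have the
same rank for each $r$. The inclusion of subbundles
$F^{r}\subset F'^{\,r+k}$ is therefore an equality. \epfv

\begin{lemma}\label{hodgestable}
Let $\NN$ be an irreducible summand of $\M(\mathbf{W})$. The Hodge
filtration of a polarized variation on $\NN$ induces a stable filtration
of $E(\NN)$, with graded pieces of the same ranks.
\end{lemma}
\pf Pull the variation back to the preimage of $C$ in $D$. Its local
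monodromies at the missing points are trivial, so it extends to a
polarized variation on $D$ \cite{Sc}. The underlying flat bundle of the
extension is $E(\NN)$. Its Hodge filtration is $\Gamma$-invariant and
satisfies Griffiths transversality, and it is algebraic because $D$ is
projective.

The Hodge metric is a harmonic metric for $(\gr_FE(\NN),\vartheta)$. By
the Chern--Weil formula of \cite{S1}, Section 3, each
$\vartheta$-invariant subsheaf $B$ has degree at most $0$. If the degree
is $0$, then $B$ is a subbundle and an orthogonal direct summand of the
Higgs bundle. In that case the underlying smooth subbundle is flat for
$\nabla$. If $B$ is also $\Gamma$-invariant, Proposition \ref{extension}
shows that $B$ is zero or the whole bundle. \epfv

\noindent{\it Proof of Theorem \ref{hodge}}\hspace{2ex}
Let $\NN$ correspond to $L$, and let $F$ be the stable filtration of
$E(\NN)$ given by Lemma \ref{hodgestable}. The curve $D$ is defined over
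$\Q$, and conjugation by $\sigma$ permutes the elements of $\Gamma$.
Conjugation also preserves ranks and degrees of coherent sheaves. By
(\ref{conjE}), $F^{\sigma}$ is therefore a stable filtration of
$E(\NN^{\sigma})$, with graded pieces of the same ranks as those of $F$.

On the other hand, (\ref{conj}) shows that $\NN^{\sigma}$ is an
irreducible summand of $\M(\mathbf{W}^{\sigma})$. Apply Theorem
\ref{known2} to the modular category $\cat(V^{\sigma})$. We obtain a
polarized variation on $\NN^{\sigma}$. The same $N$ and $D$ serve for
$V^{\sigma}$, so by Lemma \ref{hodgestable} the Hodge filtration of this
variation is a second stable filtration of $E(\NN^{\sigma})$. By Lemma
\ref{unique} it is a shift of $F^{\sigma}$.

The bundles $\NN$ and $\NN^{\sigma}$ thus have the same Hodge numbers up
to a shift, and so do their duals. The statement on signatures follows
from (\ref{signature}). \epfv

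\begin{rema}{\rm
The second application of Theorem \ref{known2} is essential. Stability of
$F^{\sigma}$ is a formal consequence of that of $F$. But a stable
filtration of a flat bundle need not be a Hodge filtration for the given
connection.}
\end{rema}

\noindent{\it Proof of Theorem \ref{semistable}}\hspace{2ex}
By Theorem \ref{known2}, $\M(\mathbf{W})$ is a direct sum of irreducible
connections $\NN$. A direct sum of bundles of degree $0$ is semistable if
and only if each summand is. For the equivalence of (a) and (b), it
therefore suffices to treat one $\NN$.

If its monodromy is unitarizable, then $E(\NN)$ is a unitary flat bundle
on a compact curve, and so it is semistable.

Conversely, suppose that $E=E(\NN)$ is semistable. Let $F$ be its Hodge
filtration, and let $r$ be the least index with $\gr_F^{r}E\ne0$. The
subbundle
\[
\gr_F^{r}E=E/F^{r+1}\subset\gr_FE
\]
is $\Gamma$-invariant and is annihilated by $\vartheta$. If
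$F^{r+1}\ne0$, Lemma \ref{hodgestable} gives $\deg(E/F^{r+1})<0$. Then
$\deg F^{r+1}>0$, contrary to semistability. Thus the variation has a
single Hodge type. Its polarization is then a definite invariant Hermitian
form, which proves (a).

Finally, $E(\M(\mathbf{W}^{\sigma}))\cong E(\M(\mathbf{W}))^{\sigma}$ by
(\ref{conj}) and (\ref{conjE}), and semistability is invariant under
conjugation. The equivalence of (a) and (b), applied to $V^{\sigma}$, now
gives the equivalence of (b) and (c). \epfv

\subsection{Proof of Theorem \ref{serre}}

Put $\zeta=e^{2\pi i/p}$, and define $\chi:\Aut(\C)\to(\Z/p)^{\times}$ by
$\sigma(\zeta)=\zeta^{\chi(\sigma)}$. This map is surjective. Choose a
prime $q\equiv1\pmod p$, and let
\[
G=\langle s\rangle\rtimes\langle b\rangle=\Z/q\rtimes\Z/p
\]
be the nonabelian group of order $pq$. The group $H^3(G,\C^{\times})$ is
cyclic of order $p$. Its elements are represented by the inflations
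$\omega_u$, $u\in\Z/p$, of the cocycles
\[
(b^{i},b^{j},b^{k})\mapsto\zeta^{\,u\,i\lfloor(j+k)/p\rfloor},
\qquad 0\le i,j,k<p.
\]
Let $\mathcal{Z}_u$ be the Drinfeld center of
$\mathrm{Vec}_G^{\omega_u}$. We shall use two facts from \cite{MS}.

\begin{enumerate}
\item[(i)] The $p$ categories $\mathcal{Z}_u$ are pairwise inequivalent as
braided tensor categories.
\item[(ii)] The twist $\theta$ of a simple object of $\mathcal{Z}_u$
supported on the conjugacy class of $b$ or of $b^{-1}$ satisfies
$\theta^{p}=\zeta^{\epsilon u}$. Here $\epsilon=\pm1$ depends only on
conventions.
\end{enumerate}

Let
\[
U=V_{E_8}^{\otimes q}\otimes V_{E_8},
\]
and fix a root $\alpha$ of $E_8$. For $a\in(\Z/p)^{\times}$ we let $G$ act
on $U$ as follows. It permutes the first $q$ factors through its affine
action on $\Z/q$. On the last factor, $s$ acts trivially and $b$ acts as
$\zeta^{a\alpha(0)}$. Let $U_a$ be the fixed-point subalgebra. Since $G$
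is solvable, $U_a$ is strongly rational \cite{CM}. It is unitary because
$G$ preserves the standard unitary structure of $U$.

\begin{lemma}\label{Ua}
We have $U_a^{\sigma}\cong U_{\chi(\sigma)a}$ and
$\cat(U_a)\simeq\mathcal{Z}_{\epsilon a^2}$.
\end{lemma}
\pf A Chevalley basis gives $V_{E_8}$ a $\Q$-form preserved by
$\alpha(0)$. The resulting isomorphism $U^{\sigma}\cong U$ commutes with
the permutations. It carries the conjugate of $\zeta^{a\alpha(0)}$ to
$\zeta^{\chi(\sigma)a\alpha(0)}$. This proves the first assertion.

The algebra $U$ is holomorphic, and its nontrivially twisted modules have
positive weights. By \cite{DNR} and \cite{Mc},
$\cat(U_a)\simeq\mathcal{Z}_u$ for some $u$, as ribbon categories. Under
this equivalence the summands of the $b$-twisted $U$-module are supported
on the class of $b^{\pm1}$. It remains to compute their weights.

On the first $q$ factors, $b$ has one fixed point and $(q-1)/p$ cycles of
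length $p$. By \cite{BDM}, each cycle contributes weights in
\[
\frac{8}{24}\Big(p-\frac1p\Big)+\frac1p\Z
=\frac{p^2-1}{3p}+\frac1p\Z=\frac1p\Z,
\]
since $3$ divides $p^2-1$. The fixed factor contributes integral weights.
The twisted module for the last factor has underlying space
$V_{E_8\pm a\alpha/p}$. Its weights lie in $a^2/p^2+\frac1p\Z$, since
$(\alpha,\alpha)=2$. Hence $\theta^{p}=\zeta^{a^2}$, and (ii) gives
$u=\epsilon a^2$. \epfv

The categories $\mathcal{Z}_{\epsilon a^2}$ are Galois conjugates of one
another. To rule out Galois conjugation as well, we add a tensor factor
that is defined over $\Q$ but whose category is moved by every $\tau$ with
$\tau(\zeta)\ne\zeta$. Let $K$ be the simple affine vertex operator
algebra of $\mathfrak{sl}_2$ at level $p-2$, and set
\[
V_a=U_a\otimes K.
\]
This algebra is unitary and strongly rational. Since $K$ has a $\Q$-form,
\begin{equation}\label{Va}
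V_a^{\sigma}\cong V_{\chi(\sigma)a}.
\end{equation}

\begin{lemma}\label{separate}
If $\C\otimes_{\tau}\cat(V_a)\simeq\cat(V_{a'})$ as braided tensor
categories, then $a'=\pm a$.
\end{lemma}
\pf The level $p-2$ is odd, so $\cat(K)=\mathcal{S}\boxtimes\mathcal{A}$.
Here $\mathcal{S}$ is a pointed modular category of rank $2$, and
$\mathcal{A}$ is the modular subcategory of modules of integral spin. Thus
\[
\cat(V_a)\simeq
\mathcal{Z}_{\epsilon a^2}\boxtimes\mathcal{S}\boxtimes\mathcal{A}.
\]
We show that the three factors are intrinsic.

The simple objects of $\mathcal{A}$ have the pairwise distinct
Frobenius--Perron dimensions
\[
\frac{\sin(j\pi/p)}{\sin(\pi/p)},\qquad j=1,3,\dots,p-2.
\]
For $j>1$ these numbers are algebraic units greater than $1$, and hence
irrational. So $\mathcal{Z}_{\epsilon a^2}\boxtimes\mathcal{S}$ is spanned
by the simple objects of integral Frobenius--Perron dimension, and
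$\mathcal{A}$ is its centralizer.

Since $G$ has trivial center, the invertible objects of
$\mathcal{Z}_{\epsilon a^2}$ form the group
$\mathrm{Hom}(G,\C^{\times})$, of odd order $p$. So $\mathcal{S}$ is
generated by the unique invertible object of order $2$, and
$\mathcal{Z}_{\epsilon a^2}$ is its centralizer in
$\mathcal{Z}_{\epsilon a^2}\boxtimes\mathcal{S}$.

These descriptions are unaffected by $\tau$. The given equivalence
therefore restricts to equivalences
\[
\C\otimes_{\tau}\mathcal{A}\simeq\mathcal{A},\qquad
\C\otimes_{\tau}\mathcal{Z}_{\epsilon a^2}\simeq
\mathcal{Z}_{\epsilon a'^2}.
\]
The first equivalence fixes each simple object, because the
Frobenius--Perron dimensions are distinct. Let $M$ be the module of spin
one. Its lowest weight is $2/p$, so the double braiding acts on the unit
summand of $M\boxtimes M$ by $\zeta^{-4}$. It follows that
$\tau(\zeta)=\zeta$.

The cocycles $\omega_u$ take values in $\langle\zeta\rangle$, so that
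$\C\otimes_{\tau}\mathcal{Z}_u\simeq\mathcal{Z}_u$. The second equivalence
and (i) now give $a^2=a'^2$. \epfv

\noindent{\it Proof of Theorem \ref{serre}}\hspace{2ex}
Take $V=V_1$. Suppose that
$\cat(V^{\sigma})\simeq\C\otimes_{\tau}\cat(V)$. By (\ref{Va}) and Lemma
\ref{separate}, $\chi(\sigma)=\pm1$; that is, $\sigma$ fixes
$\cos(2\pi/p)$. Since $\chi$ is surjective, the algebras
$V_1,\dots,V_{(p-1)/2}$ are all conjugates of $V$. They are unitary, and
Lemma \ref{separate} gives the last assertion. \epfv

\end{document}
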